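\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\zo}{\{0,1\}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ptr}{\mathsf{Ptr}}
\newcommand{\Disp}{\mathsf{Disp}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Counting Subfunctions in Local Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof, using no outside results, of the lower bound of Golovnev and Gurumukhani for oblivious $\ell$-local decision trees: some explicit Boolean function requires depth $n^2/(n+O(\ell^2\log n))$.

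The original proof finds sumsets inside local maps and then invokes Li's construction of sumset dispersers. We need neither step. Our hard function splits its input into about $\log n$ blocks, reads their parities as an address, and returns the input bit at that address. The proof is a count of subfunctions in the style of Nechiporuk and of Hrube\v{s} and Rao.

The same count gives the stronger bound $n-O(\ell\log n)$. This extends the range in which depth $n-o(n)$ is required from $\ell=o(\sqrt{n/\log n})$ to $\ell=o(n/\log n)$. It also implies the multi-output theorem of Golovnev and Gurumukhani, without a sumset condenser.
\end{abstract}

\section{Introduction}

Circuit complexity asks for explicit functions that are hard to compute, and one way to approach it is through restricted models in which hardness is easier to see. Golovnev and Gurumukhani~\cite{GG26} proposed local decision trees for this role. They showed that strong enough depth lower bounds for these trees would give super-linear size lower bounds for circuits of logarithmic depth, and they proved nearly maximal bounds for the oblivious version of the model.

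A function is \emph{$\ell$-local} if it depends on at most $\ell$ input bits. An \emph{$\ell$-local decision tree} queries an $\ell$-local Boolean function at every internal node, and it is \emph{oblivious} if the query depends only on the level of the node. An oblivious tree of depth $d$ thus computes
\[
T(x)=h(L_1(x),\dots,L_d(x)),
\]
where the queries $L_j$ are $\ell$-local and $h$ is arbitrary. Depth $n$ suffices for every function of $n$ bits.

The hard functions in~\cite{GG26} are pseudorandom objects whose constructions are deep results in their own right. We show that a function with a one-line definition does better, for an elementary reason.

\subsection{Prior and Related work}

A function that depends on all its variables needs depth at least $n/\ell$. As in~\cite{LRT22,GG26}, we compare lower bounds by their \emph{depth overhead}: the ratio of the required depth to $n/\ell$, maximized over $\ell$. The overhead is never more than $n$.

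\paragraph{Oblivious trees.}
Hrube\v{s} and Rao~\cite{HR15} proved a bound of $n^{\Omega(\gamma)}$ at locality $(1-\gamma)n$. Lecomte, Ramakrishnan and Tan~\cite{LRT22} proved a bound of $\Omega((n/\ell)\log\ell)$ for Majority when $\ell\le n^{0.99}$.

Golovnev and Gurumukhani~\cite{GG26} obtained overhead $\Omega(\sqrt{n/\log n})$ for a single-output function. They use a separator to build a large sumset on which a shallow tree is constant, and then apply the sumset disperser of Li~\cite{Li23}. With many output bits they obtained overhead $n/\poly(\log n)$. That result needs a second argument and a new sumset condenser, built from the extractor of Chattopadhyay and Liao~\cite{CL22} and a linear seeded extractor. We know of no later simplification of either proof.

\paragraph{Non-oblivious trees.}
Li and Zhong~\cite{LZ26} recently showed that sumset dispersers require non-oblivious depth $\Omega((n/\ell)\log\ell)$ for growing $\ell\le n^{1-\delta}$, where $\delta>0$ is any constant.

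\paragraph{Origins of our argument.}
Counting subfunctions is the method of Nechiporuk~\cite{Nec66}. The closest earlier proof is that of Hrube\v{s} and Rao~\cite{HR15}, who brought this method to the present model. We take from them the idea of counting the subfunctions of a pointer function on a random set of about $\log n$ variables, describing each query by its truth table on that set. Our other way to describe a query, by listing the variables it reads, is a counting form of the separator in~\cite{GG26} and of the buffer variables in~\cite{LRT22}.

Addressing a table by parities of blocks is due to Andreev~\cite{And87}, and keeping one live variable per block is a standard way to use his function (see, e.g.,~\cite{KW16}). Letting the input serve as its own table appears in the weighted-sum function of Savick\'y and \v{Z}\'ak~\cite{SZ00}. Our contribution is to notice that these ingredients combine with no constant-factor loss, so that they reach depth $n-o(n)$.

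\subsection{Our results}

Our hard function $\Ptr\colon\zo^n\to\zo$ returns the bit of $x$ whose address is given by the parities of $\lceil\log n\rceil$ blocks of $x$ (Definition~\ref{def:ptr}). It is computable in polynomial time and does not depend on $\ell$. Throughout, $1\le\ell\le n$ and $n\ge6$.\footnote{For $n\le5$ the bound in Theorem~\ref{thm:single} is at most $1$, so any non-constant function meets it.}

\paragraph{Single-output oblivious local decision trees.}
We first prove the main theorem of~\cite{GG26}, for all $\ell$ and with an explicit constant.

\begin{restatable}{maintheorem}{MainSingle}\label{thm:single}
Every oblivious $\ell$-local decision tree for $\Ptr$ has depth at least
\[
\frac{n^2}{n+12\,\ell^2\log n}\;.
\]
This is $n-o(n)$ when $\ell=o(\sqrt{n/\log n})$.
\end{restatable}

\paragraph{Larger locality and multi-output trees.}
Changing one estimate in the proof makes the loss linear in $\ell$.

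\begin{restatable}{maintheorem}{MainMulti}\label{thm:multi}
Every oblivious $\ell$-local decision tree for $\Ptr$ has depth at least $n-6\ell\log n$. Hence, for every $1\le m\le n$, some polynomial-time computable function $\zo^n\to\zo^m$ requires depth $n-o(n)$ whenever $\ell=o(n/\log n)$.
\end{restatable}

The second main theorem of~\cite{GG26} is the case $\ell\le n/\poly(\log n)$ and $m=\ell\cdot\poly(\log n)$. Our proof also shows that $\Ptr$ has depth overhead $\Omega(n/\log n)$.

\paragraph{Sumset dispersers.}
The technical form of the main theorem in~\cite{GG26} says that \emph{every} sumset disperser is hard. Our count recovers that statement exactly and strengthens it (Theorem~\ref{thm:disp}). Theorems~\ref{thm:single} and~\ref{thm:multi} do not depend on it.

We do not reprove the third theorem of~\cite{GG26}, which concerns the different model of degree-$2$ queries, and we do not construct a condenser.

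\subsection{Proof overview}

Choose a set $I$ with one coordinate in each block, and consider all inputs obtained from $x$ by flipping bits in $I$. These flips can move the address anywhere. So the values of $\Ptr$ on these inputs, together with the starting address, reveal all of $x$. The values alone must therefore carry about $n-\log n$ bits.

A tree computes these values from the answers to its queries. A query that avoids $I$ gives the same answer on all the inputs, so it contributes one bit. A query that meets $I$ contributes at most the $\ell$ bits that it reads. For random $I$, the second case has probability $O(\ell\log(n)/n)$. Thus an average query contributes $1+O(\ell^2\log(n)/n)$ bits, which gives Theorem~\ref{thm:single}.

Charging $\ell$ bits is wasteful, since a query that meets $I$ in one coordinate is described by just two answers. Counting answers instead gives Theorem~\ref{thm:multi}.

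\paragraph{Organization}
Section~\ref{sec:prelims} defines the hard function. Sections~\ref{sec:single} and~\ref{sec:multi} prove Theorems~\ref{thm:single} and~\ref{thm:multi}. Section~\ref{sec:disp} treats sumset dispersers, and Section~\ref{sec:open} discusses limitations and open problems.

\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$, and $+$ on bits and strings is XOR. Coordinates are numbered $0,\dots,n-1$. For an oblivious tree $T=h(L_1,\dots,L_d)$, we write $S_j$ for the set of at most $\ell$ coordinates on which $L_j$ depends.

\subsection{The pointer function}

Let $k=\lceil\log n\rceil$ and $b=\lfloor n/k\rfloor$. Since $n\ge6$, we have
\begin{equation}\label{eq:params}
k\le n/2,\qquad k\le2\log n,\qquad 1/b\le 2k/n.
\end{equation}
Split the first $kb$ coordinates into consecutive \emph{blocks} $B_1,\dots,B_k$ of size $b$. A \emph{transversal} is a set consisting of one coordinate from each block.

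\begin{definition}[Pointer function]\label{def:ptr}
Let $p\colon\zo^n\to\zo^k$ be the linear map whose $t$-th bit $p_t(x)$ is the parity of $x$ on $B_t$. Reading $p(x)$ as a number in binary, set
\[
\Ptr(x)=x_{p(x)},
\]
with the convention that $x_q=0$ for $q\ge n$.
\end{definition}

\subsection{Views}

We count subfunctions in the following form.

\begin{definition}[View]
For a set $I$ of coordinates, let $U_I$ be the set of strings in $\zo^n$ that are zero outside $I$. The \emph{view} of $g\colon\zo^n\to\zo$ at $x$ is the function $u\mapsto g(x+u)$ on $U_I$. We write $N_I(g)$ for the number of distinct views of $g$ as $x$ ranges over $\zo^n$.
\end{definition}

\section{Single-output oblivious local decision trees}\label{sec:single}

Both main theorems come from one inequality, which we prove in Section~\ref{sec:count}.

\begin{theorem}[Technical version of Theorem~\ref{thm:single}]\label{thm:tech}
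If an oblivious $\ell$-local decision tree of depth $d$ computes $\Ptr$, then for every transversal $I$,
\[
n-k\le\sum_{j=1}^d\min\bigl\{\ell,\,2^{\abs{I\cap S_j}}\bigr\}.
\]
\end{theorem}

We derive Theorem~\ref{thm:single} by averaging over $I$.

\MainSingle*
\begin{proof}
Let $d$ be the depth, and let $I$ be a uniformly random transversal. Each coordinate lies in $I$ with probability at most $1/b$, so $\E\abs{I\cap S_j}\le\ell/b\le2k\ell/n$. For every integer $s\ge0$ we have $\min\{\ell,2^s\}\le1+\ell s$. Taking expectations in Theorem~\ref{thm:tech} gives
\[
n-k\le d\,(1+2k\ell^2/n).
\]
It remains to absorb $k$ into the constant. Since $2k/n\le1$,
\[
n\le(n-k)\Bigl(1+\frac{2k}{n}\Bigr)\le d\Bigl(1+\frac{2k\ell^2}{n}\Bigr)\Bigl(1+\frac{2k}{n}\Bigr)\le d\Bigl(1+\frac{6k\ell^2}{n}\Bigr).
\]
The theorem follows from $k\le2\log n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}\label{sec:count}

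We show that $\Ptr$ has many views and that a shallow tree has few.

\begin{lemma}[Many views]\label{lem:many}
For every transversal $I$, we have $\log N_I(\Ptr)\ge n-k$.
\end{lemma}
\begin{proof}
The kernel of $p$ contains $2^{n-k}$ strings. Let $x$ and $y$ be two of them, with $x_q\ne y_q$. Since $I$ has a coordinate in every block, there is $u\in U_I$ with $p(u)=q$. Then $p(x+u)=p(y+u)=q$, so
\[
\Ptr(x+u)=x_q+u_q\ne y_q+u_q=\Ptr(y+u).
\]
Hence the views at $x$ and $y$ differ.
\end{proof}

\begin{lemma}[Few views]\label{lem:few}
For every oblivious $\ell$-local decision tree $T=h(L_1,\dots,L_d)$ and every set $I$ of coordinates,
\[
\log N_I(T)\le\sum_{j=1}^d\min\bigl\{\ell,\,2^{\abs{I\cap S_j}}\bigr\}.
\]
\end{lemma}
\begin{proof}
The view of $T$ at $x$ is determined by the views of $L_1,\dots,L_d$ at $x$, so $N_I(T)\le\prod_jN_I(L_j)$. Now $L_j$ ignores the coordinates outside $S_j$. Its view at $x$ is therefore determined by the at most $\ell$ bits of $x$ in $S_j$. It is also determined by the $2^{\abs{I\cap S_j}}$ bits $L_j(x+u)$ with $u\in U_{I\cap S_j}$. Thus $\log N_I(L_j)\le\min\{\ell,2^{\abs{I\cap S_j}}\}$.
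\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
If $T$ computes $\Ptr$, then $N_I(T)=N_I(\Ptr)$. Combine the two lemmas.
\end{proof}

This completes the proof of Theorem~\ref{thm:single}.

\section{Larger locality and multi-output trees}\label{sec:multi}

We now use only the second term of the minimum in Theorem~\ref{thm:tech}.

\MainMulti*
\begin{proof}
Let $d$ be the depth, and let $I$ be a uniformly random transversal. Its $k$ elements are independent, and the $t$-th lies in $S_j$ with probability $\abs{S_j\cap B_t}/b$. Therefore
\[
\E\,2^{\abs{I\cap S_j}}=\prod_{t=1}^k\Bigl(1+\frac{\abs{S_j\cap B_t}}{b}\Bigr)\le e^{\ell/b}.
\]
Taking expectations in Theorem~\ref{thm:tech} gives
\begin{equation}\label{eq:exp}
d\ge(n-k)\,e^{-\ell/b}.
\end{equation}
By $e^{-z}\ge1-z$ and~\eqref{eq:params}, we get $d\ge n-k-n\ell/b\ge n-3k\ell\ge n-6\ell\log n$.

For $m$ output bits, pad $\Ptr(x)$ with $m-1$ zeros. A tree for the padded function becomes a tree for $\Ptr$ when we keep only the first bit of each leaf label.
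\end{proof}

At $\ell=b$, inequality~\eqref{eq:exp} gives $d\ge n/(2e)$. So the depth overhead of $\Ptr$ is at least $b/(2e)=\Omega(n/\log n)$.

\section{Sumset dispersers}\label{sec:disp}

For an integer $0\le\kappa<n$, a function $\Disp\colon\zo^n\to\zo$ is an \emph{$(n,\kappa)$ sumset disperser} if it is non-constant on $A+B=\{u+x: u\in A,\ x\in B\}$ whenever $\abs A,\abs B\ge2^\kappa$. Such functions also have many views, so Lemma~\ref{lem:few} applies to them as well.

\begin{theorem}\label{thm:disp}
If an oblivious $\ell$-local decision tree of depth $d$ computes an $(n,\kappa)$ sumset disperser, then
\[
d>\frac{n-\kappa}{1+(\kappa+1)\ell^2/n}
\qquad\text{and}\qquad
d>n-\kappa-(\kappa+1)\ell.
\]
\end{theorem}

The first bound is~\cite[Theorem~4.1]{GG26}. The second shows that Li's disperser~\cite{Li23}, which has $\kappa=O(\log n)$, also requires depth $n-O(\ell\log n)$.

\begin{proof}
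Let $\abs I=\kappa+1$, and suppose that $N_I(\Disp)\le2^{n-\kappa}$. Then some set $B$ of at least $2^\kappa$ inputs shares a single view. That view is constant on a set $A\subseteq U_I$ of size at least $\abs{U_I}/2=2^\kappa$. So $\Disp$ is constant on $A+B$, a contradiction. By Lemma~\ref{lem:few}, every $I$ of size $\kappa+1$ therefore satisfies
\[
n-\kappa<\sum_{j=1}^d\min\bigl\{\ell,\,2^{\abs{I\cap S_j}}\bigr\}.
\]
Choose such an $I$ uniformly at random, and put $\rho=(\kappa+1)/n$. The $j$-th term has expectation at most $1+\ell\,\E\abs{I\cap S_j}\le1+\rho\ell^2$, which gives the first bound. Its expectation is also at most
\[
\E\,2^{\abs{I\cap S_j}}=\sum_{J\subseteq S_j}\Pr[J\subseteq I]\le\sum_{J\subseteq S_j}\rho^{\abs J}\le(1+\rho)^\ell\le e^{\rho\ell}.
\]
Hence $d>(n-\kappa)e^{-\rho\ell}\ge n-\kappa-(\kappa+1)\ell$.
\end{proof}

\section{Conclusion and Open problems}\label{sec:open}

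Pseudorandom hard functions are not needed for the oblivious local lower bounds of~\cite{GG26}. In the neighboring models, however, $\Ptr$ is too easy to replace them.

\paragraph{Oblivious decision trees.}
Let $p_k$ be the least significant bit of the address. The value $\Ptr(x)$ can be read off from $p_1(x),\dots,p_k(x)$ and the queries
\[
x_{2i}+p_k(x)\,(x_{2i}+x_{2i+1}),\qquad 0\le i<\lceil n/2\rceil.
\]
All these queries are $(b+2)$-local and have degree at most $2$ over $\mathbb F_2$. So $\Ptr$ has oblivious depth at most $n/2+O(\log n)$ in both models, and the following questions need a different function.
\begin{itemize}
\item Does some explicit function require depth $n-o(n)$ at a locality $\ell=\omega(n/\log n)$? The problem from~\cite{GG26} of reaching overhead $\Omega(n)$ also remains open.
\item Does the $n-O(\log n)$ bound of~\cite{GG26} for oblivious degree-$2$ trees have a proof that avoids directional affine dispersers?
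\end{itemize}

\paragraph{Non-oblivious decision trees.}
A non-oblivious tree can compute the address and then read one bit, for a total depth of $k\lceil b/\ell\rceil+1=O(n/\ell+\log n)$. Thus $\Ptr$ separates the two models: at $\ell=b$ its non-oblivious depth is $O(\log n)$ and its oblivious depth is $\Omega(n)$. For the same reason, it cannot give the non-oblivious bounds that the circuit applications in~\cite{GG26} require.

\end{document}
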